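\documentclass[aps,preprint,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{Spin mixing and higher-order corrections to the annihilation rates of
the positronium ion Ps$^-$ and bi-positronium Ps$_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hyperfine interaction changes the statistical weights $\frac14$ and
$\frac34$ of the singlet and triplet electron-positron pairs in Ps$^-$ and
Ps$_2$. This effect is of order $\alpha^2$, but weak binding enhances it. It
multiplies the two- and four-photon annihilation rates by $1+M$ and the three-
and five-photon rates by $1-M/3$. For Ps$^-$ a variational inequality gives
$M>6.6\cdot10^{-4}$ and a total rate $\Gamma({\rm Ps}^-)>2.0884\cdot10^9$
s$^{-1}$. This excludes the accepted value $2.087963(12)\cdot10^9$ s$^{-1}$.
The bound uses published matrix elements and the smallness of one
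electron-electron term, which is only estimated. A model estimate of the rate
itself is $2.0891(4)\cdot10^9$ s$^{-1}$. We also derive, for both systems,
the $\alpha^2$ corrections due to the motion of the annihilating pair and the
complete $\alpha^3\ln\alpha$ correction. The coefficient of the latter in
Ps$^-$ is $2.59(5)$; the previous estimate was $2.5(2.5)$.
\end{abstract}
\maketitle

\section{Introduction}

This work deals with relativistic and radiative corrections to the
annihilation rates of the ground states of the ion Ps$^-$ ($e^-e^+e^-$) and of
bi-positronium Ps$_2$ ($e^-e^+e^-e^+$). The total rate of either system is
\begin{equation}
 \Gamma=\Gamma_{2\gamma}+\Gamma_{3\gamma}+\Gamma_{4\gamma}+\Gamma_{5\gamma}
 +\ldots ,
\end{equation}
where a singlet pair produces an even and a triplet pair an odd number of
photons. Frolov \cite{Fro09} evaluated these four rates from the contact
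density, the multiphoton ratios of positronium \cite{Lep}, and the spin
weights $\frac14$ and $\frac34$. The one- and zero-photon rates \cite{Asl} are
below $10^{-10}\,\Gamma$ and play no role here.

The most precise prediction for Ps$^-$ is the order-$\alpha^2$ calculation of
Puchalski, Czarnecki and Karshenboim \cite{PCK}. Its preprint gives
$\Gamma=2.087085(12)\cdot10^9$ s$^{-1}$. Its journal version gives the
accepted value, $2.087963(12)\cdot10^9$ s$^{-1}$. The $\alpha^3\ln\alpha$ term
was left open there and was the main source of the quoted error. For Ps$_2$
the corrections are known through $\alpha^2\ln\alpha$ \cite{PC}.

Our first aim is to determine how the hyperfine interaction changes the spin
weights. We bound this effect from below in Ps$^-$ and find that both values
above are too small. Our second aim is to complete the expressions for the
total rates through order $\alpha^3\ln\alpha$. No new wave functions are
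computed. All numbers follow by elementary arithmetic from published data.
Equation and table numbers of \cite{PCK} refer to the preprint, which is the
only version whose tables we use. Atomic units are used unless stated
otherwise.

\section{Annihilation of the positronium ion}

Let particle 1 be the positron and particles 2 and 3 the electrons. Put
${\bf r}={\bf r}_1-{\bf r}_2$, ${\bf R}={\bf r}_3-({\bf r}_1+{\bf r}_2)/2$ and
${\bf p}=-i\nabla_r$. The Coulomb Hamiltonian is
\begin{equation}
 H=p^2+\tfrac34p_3^2-\frac1r+U ,\qquad U=\frac1{r_{23}}-\frac1{r_{13}} .
\end{equation}
The ground state is $\psi\chi$. Here $\psi$ is positive, normalized and
symmetric in the electrons, and the spin function obeys
$(\boldsymbol\sigma_2+\boldsymbol\sigma_3)\chi=0$. We write
\begin{equation}
 D_{ab}=4\pi\delta({\bf r}_{ab}),\qquad d=\langle D_{12}\rangle,\qquad
 G=\frac{1-|\psi\rangle\langle\psi|}{E-H} .
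\end{equation}
The lowest-order rate is $\Gamma_0=\alpha^3d/2$, or $2.092797\cdot10^9$
s$^{-1}$. The following values are taken from \cite{Fro15,Fro20}, with
$\theta$ the angle between ${\bf r}_{12}$ and ${\bf r}_{13}$:
\begin{align}
 E&=-0.2620051, & d&=0.2605410, & \langle D_{23}\rangle&=0.0021488,\nonumber\\
 \langle r^{-2}\rangle&=0.2793265, & \langle r^{-1}\rangle&=0.3398210, &
 \langle r\rangle&=5.489633,\label{data}\\
 \langle r^2\rangle&=48.418937, & \langle\cos\theta\rangle&=0.0197696, &
 \langle p_2^2\rangle&=0.1332386.\nonumber
\end{align}
We also use the entries $v_i$ of Table I of \cite{PCK}. Averages at
coalescence are denoted by $\langle O\rangle_\delta=\langle D_{12}O\rangle/d$.
Two of them are known:
\begin{equation}
 \beta=\langle R^{-1}\rangle_\delta=-\frac{v_7}{d}=0.195800,\qquad
 \tau=\langle p_3^2\rangle_\delta=-\frac{3v_{12}}{d}=0.038576 .\label{bt}
\end{equation}

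\subsection{Spin mixing}

In lowest order the pair (12) annihilates into $n$ photons through an operator
proportional to $\Pi\,\delta({\bf r})$. The operator $\Pi$ projects on the
eigenvalue $x$ of $\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2$, with $x=-3$
for even $n$ and $x=1$ for odd $n$. The pair (13) contributes equally.

The spin-orbit and tensor interactions are not orbital scalars, so they do not
correct this rate in first order. What remains of the spin-dependent Breit
Hamiltonian is the Fermi contact term and virtual annihilation
\cite{BLP,PC}:
\begin{equation}
 H_S=\frac{\alpha^2}{4}\sum_{a<b}A_{ab}D_{ab},\qquad
 A_{ab}=\begin{cases}
 \frac32+\frac76\,\boldsymbol\sigma_a\cdot\boldsymbol\sigma_b
   &\text{for unlike charges},\\
 -\frac23\,\boldsymbol\sigma_a\cdot\boldsymbol\sigma_b
   &\text{for like charges}.\end{cases}\label{HS}
\end{equation}
Since $G$ does not act on the spins, the relative correction to the rate is
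$\alpha^2B_S$, where
\begin{equation}
 B_S=\frac12\sum_{a<b}
 \frac{\langle\chi|\Pi A_{ab}|\chi\rangle}{\langle\chi|\Pi|\chi\rangle}\,s_{ab},
 \qquad s_{ab}=\frac{\langle D_{12}\,G\,D_{ab}\rangle}{d}.\label{BS}
\end{equation}
Spatial functions of both exchange symmetries occur in $G$. The antisymmetric
ones accompany the electron triplet.

Because $\boldsymbol\sigma_3\chi=-\boldsymbol\sigma_2\chi$, the products
$\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2$,
$\boldsymbol\sigma_1\cdot\boldsymbol\sigma_3$ and
$\boldsymbol\sigma_2\cdot\boldsymbol\sigma_3$ are replaced in Eq.~(\ref{BS})
by $x$, $-x$ and $-3$. Hence
\begin{equation}
 (A_{12},A_{13},A_{23})\to(-2,\,5,\,2)\ \ (n\text{ even}),\qquad
 (\tfrac83,\,\tfrac13,\,2)\ \ (n\text{ odd}).
\end{equation}
With $S=s_{12}+s_{13}-s_{23}$ this gives
\begin{equation}
 B_S^{\rm even}=-S+\frac72s_{13},\qquad
 B_S^{\rm odd}=\frac43S+\frac73s_{23}-\frac76s_{13}.\label{Bevod}
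\end{equation}
The quantities $S$ and $s_{23}$ involve only symmetric intermediate states.
The term with $s_{13}$ contains the admixture of the electron triplet. It
multiplies every even rate by $1+M$ and every odd rate by $1-M/3$, where
\begin{equation}
 M=\tfrac72\alpha^2s_{13}.\label{M}
\end{equation}
The preprint \cite{PCK} uses the coefficients $(-2,-2,2)$ and has no virtual
annihilation term. It therefore includes $-S$ and omits $M$. Virtual
annihilation vanishes for the singlet pair (12), but not for the pair (13).

We now extract $S$ from \cite{PCK}, and fix the finite part of the divergent
element $s_{12}$. Following \cite{Dra,PCK}, define $f_{ab}$ by
$D_{ab}\psi=f_{ab}+(H-E)(\psi/r_{ab})$, so that
$f_{12}=-2\,\hat{\bf r}\cdot\nabla_r\psi/r^2$. Substitution gives
\begin{align}
 d\,s_{ab}={}&\langle f_{12}|G|f_{ab}\rangle
 +\frac12\sum_j\Bigl\langle\nabla_j\frac1r\cdot\nabla_j\frac1{r_{ab}}\Bigr\rangle
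 -\Bigl\langle\frac{D_{12}}{r_{ab}}+\frac{D_{ab}}{r}\Bigr\rangle\nonumber\\
 &+d\,\langle r_{ab}^{-1}\rangle+\langle D_{ab}\rangle\langle r^{-1}\rangle .
 \label{sab}
\end{align}
For $ab=13$ and $23$ every term is finite. For $ab=12$ the divergent terms are
$\langle r^{-4}\rangle$ and $\langle D_{12}/r\rangle$. Integrate
$\psi r^{-2}(H-E)\psi=0$ by parts. This replaces $\langle r^{-4}\rangle$ by
\begin{equation}
 X=\frac12\sum_j\int\frac{|\nabla_j\psi|^2}{r^2}
 +\Bigl\langle\frac{U-E}{r^2}\Bigr\rangle-P,\qquad
 P=\lim_{\rho\to0}\Bigl[\Bigl\langle\frac{\Theta(r-\rho)}{r^3}\Bigr\rangle
 +d(\gamma_E+\ln\rho)\Bigr],
\end{equation}
where $\Theta$ is the step function and $\gamma_E$ is Euler's constant. By the
cusp condition, the surface terms and $\langle D_{12}/r\rangle$ equal $d$
times a constant that does not depend on the state. This constant combines
with the hard correction exactly as in positronium. From now on we define
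\begin{equation}
 d\,s_{12}=\langle f_{12}|G|f_{12}\rangle+X+2d\,\langle r^{-1}\rangle .
 \label{s12}
\end{equation}

For the ground state of positronium one has $d=\langle r^{-1}\rangle=\frac12$
and $X=\frac14$. Also $Gf_{12}=(\ln r+r/2+{\rm const})\psi$, which gives
$\langle f_{12}|G|f_{12}\rangle=-\frac54$. Thus $s_{12}=-1$ in positronium.

For Ps$^-$, Eqs.~(\ref{sab}) and (\ref{s12}) show term by term that Eq.~(19)
of \cite{PCK} reads $B_{H2}=\frac54-S$. Their table then yields
\begin{equation}
 S=-1.04449,\quad P=\frac{v_{21}}2=0.0070569,\quad
 X=-v_{18}-\frac{v_9+v_{10}}3-P=0.1357697 .\label{Snum}
\end{equation}
As expected for a weakly bound system, $S$ is close to the positronium value.

\subsection{Lower bound for the mixing term}

We now prove that the data above imply
\begin{equation}
 s_{13}-s_{23}\ge3.67 .\label{main}
\end{equation}
Since $s_{13}-s_{23}=S-s_{12}$, an upper bound for $s_{12}$ is enough.

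The operator $H-E$ is non-negative, and $\psi$ is its only zero mode.
Completing the square gives the Hylleraas inequality \cite{Hyl}: for any real
function $g$,
\begin{equation}
 \langle f_{12}|G|f_{12}\rangle\le2\langle f_{12}|g\psi\rangle-2d\langle g\rangle
 +\frac12\sum_j\langle|\nabla_jg|^2\rangle .
\end{equation}
We take $g=\ln r+c\,r-k\,r_{13}$. Integration by parts in $r$ gives
\begin{equation}
 \langle f_{12}|g\psi\rangle=P-\gamma_Ed+c\langle r^{-2}\rangle
 -kd\langle R\rangle_\delta-\frac k2\Bigl\langle\frac{\cos\theta}{r^2}\Bigr\rangle ,
\end{equation}
and
\begin{equation}
 \frac12\sum_j|\nabla_jg|^2=\Bigl(\frac1r+c\Bigr)^2+k^2
 -k\Bigl(\frac1r+c\Bigr)\cos\theta .
\end{equation}
With $Y=\langle(r^{-2}+r^{-1})\cos\theta\rangle$, Eq.~(\ref{s12}) becomes
\begin{align}
 s_{12}\le{}&\frac{X+2P+\langle r^{-2}\rangle}{d}+2\langle r^{-1}\rangle
 -2\gamma_E-2\langle\ln r\rangle
 -2c\Bigl[\langle r\rangle-\frac{\langle r^{-2}+r^{-1}\rangle}{d}\Bigr]
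 \nonumber\\
 &-k\Bigl[2\langle R\rangle_\delta-2\langle r\rangle+\frac Yd\Bigr]
 +\frac{c^2+k^2-ck\langle\cos\theta\rangle}{d}.\label{ineq}
\end{align}
As a check, for positronium with $c=\frac12$ and $k=0$ the right-hand side
equals the exact value $-1$. Three averages in Eq.~(\ref{ineq}) are not
tabulated. We bound each of them from below.

Consider first $\langle\ln r\rangle$. The distribution with the two points
$r=1.97562$ and $r=10.69248$, and with probabilities $0.59687$ and $0.40313$,
has the moments $\langle r^{-1}\rangle$, $\langle r\rangle$ and
$\langle r^2\rangle$ of Eq.~(\ref{data}). Let $q(r)$ be the cubic polynomial
tangent to $r\ln r$ at both points. The fourth derivative of $r\ln r$ is
positive, so $\ln r\ge q(r)/r$ for all $r>0$. The average of $q/r$ depends
only on the three moments. It therefore equals the two-point average of
$\ln r$, and
\begin{equation}
 \langle\ln r\rangle\ge1.361 .\label{b1}
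\end{equation}

The other two bounds use the identity
$\|(\partial_y+F)\phi\|^2=\|\partial_y\phi\|^2-\langle F'+2F/y-F^2\rangle$,
where $y$ is a radial coordinate in three dimensions. It implies
\begin{equation}
 \|\partial_y\phi\|^2\ge\langle F'+2F/y-F^2\rangle .\label{Fineq}
\end{equation}

To bound $\langle R\rangle_\delta$, apply Eq.~(\ref{Fineq}) to the normalized
function $\phi\propto\psi({\bf r}=0,{\bf R})$. Its left-hand side is $\tau$.
Choose
\[
 F=a+bR-\frac{b^2R^2}{2a}\quad(R\le a/b),\qquad F=\frac{3a}2\quad(R>a/b).
\]
If $0<b\le3a^2/4$, then for all $R$
\begin{equation}
 F'+\frac{2F}R-F^2\ge\frac{2a}R+3b-a^2-2b\Bigl(a+\frac ba\Bigr)R .
\end{equation}
Indeed, for $R\le a/b$ the difference of the two sides is
$(b^3R^3/a)(1-bR/4a)\ge0$. For $R>a/b$ it is at least $3a^2/4-b$. With
$a=0.18$, $b=0.0025$ and Eq.~(\ref{bt}) we obtain
\begin{equation}
 \langle R\rangle_\delta\ge\frac{2a\beta+3b-a^2-\tau}{2b(a+b/a)}>7.23 .
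 \label{b2}
\end{equation}

To bound $Y$, fix ${\bf r}_1$, ${\bf r}_3$ and $r$, and move electron 2 over
the resulting sphere. On it $\cos\theta=-\frac12\Delta_\Omega\cos\theta$ and
$|\nabla_\Omega\cos\theta|\le1$. Integration by parts and the Schwarz
inequality give, for any $w(r)$,
\begin{equation}
 |\langle w\cos\theta\rangle|^2\le\langle r^2w^2\rangle\,T_\perp ,
\end{equation}
where $T_\perp$ is the angular part of $\langle p_2^2\rangle$. By
Eq.~(\ref{Fineq}) with $F=0.45-0.02\,r$, the radial part is at least
$0.12278$. Hence $T_\perp\le0.01046$. For $w=r^{-2}+r^{-1}-0.134$ one finds
$\langle r^2w^2\rangle=1.0892$. Therefore
\begin{equation}
 Y\ge0.134\langle\cos\theta\rangle-0.1068>-0.105 .\label{b3}
\end{equation}

For $k\ge0$, Eqs.~(\ref{ineq}), (\ref{b1}), (\ref{b2}) and (\ref{b3}) give
\begin{equation}
 s_{12}\le1.1726-2.722-6.2264\,c-3.077\,k+3.8382\,(c^2+k^2-0.01977\,ck).
\end{equation}
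At $c=0.815$ and $k=0.41$ the right-hand side is below $-4.716$. Together with
$S=-1.04449$ this proves Eq.~(\ref{main}).

We have no rigorous bound for $s_{23}$, but it is suppressed by the small
electron-electron contact density. If $\lambda(D_{12}+D_{13})$ is added to
$H$, first-order perturbation theory gives exactly
\begin{equation}
 s_{23}=\frac{\langle D_{23}\rangle}{4d}\,
 \frac{\partial\ln\langle D_{23}\rangle}{\partial\lambda}
 =0.00206\,\frac{\partial\ln\langle D_{23}\rangle}{\partial\lambda}.\label{s23}
\end{equation}
This perturbation shifts the energy of the positronium core as much as a
relative change $-\lambda$ of the Coulomb coupling would. Contact densities
scale as the cube of that coupling, which suggests $s_{23}\approx-0.006$. We
allow the much wider range $|s_{23}|\le0.1$. Then $s_{13}\ge3.57$ and
$M>6.6\cdot10^{-4}$.

A simple model explains why $s_{13}$ is large. The mechanism is familiar from
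isospin breaking in weakly bound hadronic molecules \cite{Tor}. The outer
electron is bound by $I=0.012005$ to a core that is either para- or
orthopositronium. The two thresholds are split by $\Delta=7\alpha^2/12$, so the
binding energies in the two channels are $I-3\Delta/4$ and $I+\Delta/4$. For a
zero-range force in the electron singlet, the squared channel amplitudes at
$R=0$ are in the ratio $1:3$. The norm of each exponential tail is inversely
proportional to the square root of its binding energy. The para fraction is
thus $\frac14(1+M)$, with
\begin{equation}
 M\approx\frac{3\Delta}{8I},\qquad s_{13}\approx\frac1{16I}=5.2 .\label{zr}
\end{equation}

The finite range can be imitated by using the true tail $Ne^{-\kappa R}$ and a
wall at the triplet scattering length $a_t$. This multiplies Eq.~(\ref{zr}) by
the probability $N^2e^{-2\kappa a_t}/2\kappa$ carried by the tail outside the
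wall. With $\kappa=0.1265$ and $N^2=0.869$ \cite{Fro15}, and $a_t\approx4.6$
\cite{Ward}, that factor is $1.07$. We adopt $s_{13}=5.2(1.0)$ as an estimate.
Its error is a judgement, and no upper bound has been proved.

\subsection{Motion of the annihilating pair}

In \cite{PCK} the velocity correction to the annihilation amplitude is given
its positronium value, $B_{aa}=\frac13$. In a larger system this term depends
on the state.

In the rest frame of a free pair, Dirac's spin-averaged cross section
\cite{BLP} gives $\sigma v_{\rm rel}\propto1+\alpha^2p^2$. The $S$ wave
accounts for $-\frac43\alpha^2p^2$ \cite{CMY}. The remaining
$\frac73\alpha^2p^2$ comes from the $^3P_0$ and $^3P_2$ waves, in agreement
with their known two-photon widths \cite{Ale}. The product of
$\sigma v_{\rm rel}$ and the two particle energies is Lorentz invariant. A
pair with total momentum ${\bf K}$ therefore acquires the factor
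$1-\alpha^2K^2/4$. The spin-averaged annihilation operator is thus
proportional to
\begin{equation}
 \delta({\bf r})+\alpha^2\Bigl[-\frac23\{p^2,\delta({\bf r})\}
 +\frac73\,{\bf p}\cdot\delta({\bf r})\,{\bf p}-\frac14K^2\delta({\bf r})\Bigr].
 \label{op}
\end{equation}
Spin averaging is exact for this term. The state has $L=0$, and the spin of
each electron is unpolarized and uncorrelated with that of the positron.

Near coalescence write
$\psi=\psi_0(R)(1-r/2)+{\bf u}({\bf R})\cdot{\bf r}+\ldots$. In dimensional
regularization neither $\delta({\bf r})/r$ nor the cusp contributes to the
averages in Eq.~(\ref{op}). Also $U=0$ at $r=0$. The Schr\"odinger equation
then gives
\begin{equation}
 {\cal E}\equiv\langle p^2\rangle_\delta=E-\frac34\tau=-0.290937,\qquad
 \eta\equiv\frac{\langle{\bf p}\cdot\delta({\bf r})\,{\bf p}\rangle}
 {\langle\delta({\bf r})\rangle}
 =\frac{\int u^2\,d^3R}{\int\psi_0^2\,d^3R}\ge0 .\label{eps}
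\end{equation}
Since ${\bf K}=-{\bf p}_3$, the correction is
\begin{equation}
 B_{aa}=-\frac43{\cal E}+\frac73\eta-\frac14\langle K^2\rangle_\delta
 =0.37827+\frac73\eta .\label{Baa}
\end{equation}

We have found no published value of $\eta$. The cusp conditions give
$u/\psi_0=\frac12$ at $R=0$. The polarization of positronium gives
$u/\psi_0\to2/R^2$ at large $R$. Interpolating by $2/(R^2+4)$, with
$\psi_0\propto e^{-\beta R}$, gives the estimate $\eta\approx0.01$. We allow
$0\le\eta\le0.03$. Only the exact inequality $\eta\ge0$ is needed for the
lower bound on $\Gamma$.

\subsection{The $\alpha^3\ln\alpha$ correction}

For the ground state of parapositronium the logarithmic terms of the relative
correction are \cite{Kar,KP,MY}
\begin{equation}
 -2\alpha^2\ln\alpha-\frac{3\alpha^3}{2\pi}\ln^2\alpha
 +\frac{\alpha^3}{\pi}C_p\ln\alpha,\qquad
 C_p=\frac{533}{90}-\frac{\pi^2}2+10\ln2=7.9189 .\label{Cp}
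\end{equation}
We compute the difference between a few-body state and positronium, so that
all state-independent terms cancel. Such a comparison with the two-body
problem is standard in the theory of helium \cite{Yel}.

Treat annihilation as a perturbation $\lambda\delta({\bf r})$ of $H$. We need
the term of the energy that is linear in $\lambda$, divided by
$\langle\delta({\bf r})\rangle$. The projector $\Pi$ factors out of all
spin-independent contributions. In dimensionally regularized nonrelativistic
QED, logarithms of $\alpha$ arise only from poles that cancel between
different photon momentum scales \cite{MY}. There are three scales.

(i) Hard photons, with momenta of the order of the electron mass, generate
local operators. Through relative order $\alpha^3$ these are the operators of
Eq.~(\ref{op}), with corrected coefficients, and the usual contact terms of
the Hamiltonian. The coefficient of $\delta({\bf r})$ is the same in all
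systems. A local annihilation operator involving a third particle costs
$\alpha$ for the connecting photon and $\alpha^3$ for the additional delta
function, so it first appears at order $\alpha^4$.

(ii) Photons with atomic momenta generate the $r_{ab}^{-3}$ potentials of the
ordinary Lamb shift. These enter in second order together with
$\lambda\delta({\bf r})$. No further operator linear in $\lambda$ arises. The
retardation term is a double commutator of the Hamiltonian with the currents
of two particles. With $\delta({\bf r})$ in place of the Hamiltonian, it
vanishes if one of the particles is a spectator. If both belong to the pair,
it is a scaleless integral and again vanishes.

The second-order terms in (i) and (ii) depend on the change of the pair
densities. At small $r$ the equation for $\varphi=GD_{12}\psi$ forces
$\varphi=\psi_0(-1/r+\ln r)+O(1)$. Average $\psi\varphi$ over the direction of
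${\bf r}$, integrate over ${\bf R}$, and divide by
$\langle\delta({\bf r})\rangle$. The result is
\begin{equation}
 -\frac1r+\ln r+s_{12}+{\rm const}+O(r\ln r),\label{ope}
\end{equation}
with a constant that does not depend on the state. After positronium is
subtracted, Eq.~(\ref{ope}) is continuous at $r=0$ and has the value
$s_{12}+1$ there. The densities of the other pairs have no singular terms. In
the difference, therefore, the contact and $r_{ab}^{-3}$ operators produce
only the simple poles that they have in first order. The double logarithm
cancels, and so do the logarithms from the spin-dependent contact terms and
from products of lower-order corrections.

(iii) Photons with atomic energies $\omega$ give the shift
\begin{equation}
 \frac{2\alpha^3}{3\pi}\int\omega\,d\omega\,
 \Bigl\langle{\bf J}\cdot\frac1{E-H-\omega}\,{\bf J}\Bigr\rangle,\qquad
 {\bf J}=\sum_ae_a{\bf p}_a ,
\end{equation}
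in which $H$ includes the perturbation and $e_a=\pm1$ are the charges. At
large $\omega$, the part of the matrix element linear in $\lambda$ contains
the non-analytic terms $\omega^{-3/2}$ and $\omega^{-2}\ln\omega$. They come
from pair momenta $p\sim\sqrt\omega$ and are universal multiples of
$\langle\delta({\bf r})\rangle$, so they cancel in the difference.
State-dependent corrections to them contain two more derivatives and give
convergent integrals. The remaining pole comes from the $\omega^{-2}$ term,
whose coefficient is
\begin{equation}
 \langle{\bf J}\cdot(H-E){\bf J}\rangle
 =\frac12\Bigl\langle\Bigl(\sum_ae_a\nabla_a\Bigr)^2V\Bigr\rangle
 +2\lambda\langle\nabla^2\delta({\bf r})\rangle ,\label{JJ}
\end{equation}
where $V$ is the Coulomb potential.

The first term of Eq.~(\ref{JJ}) combines with (i) and (ii) as it does in the
ordinary Lamb shift. The known logarithmic operator of that shift is
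\cite{FM,AS}
\begin{equation}
 \alpha^3\ln\alpha\Bigl[-6\sum_{\rm unlike}\delta({\bf r}_{ab})
 +\frac{14}3\sum_{\rm like}\delta({\bf r}_{ab})\Bigr].
\end{equation}
Here each $\langle\delta({\bf r}_{ab})\rangle$ must be replaced by its
normalized variation, $s_{ab}/2\pi$.

The second term of Eq.~(\ref{JJ}) has no counterpart in (ii). Its pole cancels
against the one-loop coefficients in (i), so its logarithm extends up to
$\omega\sim\alpha^{-2}$. It contributes
$-(8\alpha^3/3\pi)\ln\alpha\,\langle\nabla^2\delta\rangle/\langle\delta\rangle$.
By Eq.~(\ref{eps}),
$\langle\nabla^2\delta\rangle/\langle\delta\rangle=2(\eta-{\cal E})$.

Positronium has $s_{12}=-1$, ${\cal E}=-\frac14$ and $\eta=0$. Subtracting
these values, we find that Eq.~(\ref{Cp}) holds in the few-body system with
$C_p$ replaced by $C_p+\Lambda$, where
\begin{equation}
 \Lambda=-3\Bigl(1+\sum_{\rm unlike}s_{ab}\Bigr)+\frac73\sum_{\rm like}s_{ab}
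 -\frac{16}3\Bigl(\eta-{\cal E}-\frac14\Bigr).\label{Lam}
\end{equation}
This rate includes annihilation accompanied by a soft photon.

The derivation can be checked in two ways. For a two-body system of reduced
mass $\mu$, the value $G(0,0)$ in the $2S$ state exceeds that in the $1S$
state by $\mu^2(\frac32-\ln2)/\pi$. In hydrogen the logarithmic operator is
$(\alpha^3/3\pi)\ln\alpha^{-2}\,\nabla^2(V+\lambda\delta)$. The argument above
then gives, for the difference of the $2S$ and $1S$ hyperfine corrections,
\[
 \frac{\alpha^3}\pi\ln\alpha^{-2}
 \Bigl[\frac83\Bigl(\frac32-\ln2\Bigr)-\frac12\Bigr]
 =\frac{\alpha^3}\pi\Bigl(\frac{16}3\ln2-7\Bigr)\ln\alpha .
\]
This is Zwanziger's result \cite{Zwa}.

For the $2S$ state of positronium, Eq.~(\ref{Lam}) gives
$\Lambda=3\ln2-\frac72$. Table II of \cite{HL} lists the numerical $\alpha^2$
coefficients $X_\Gamma$ for $0.0025\le\alpha\le0.08$. The slope of
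$X_\Gamma(2S)-X_\Gamma(1S)$ in $\alpha$ drifts from $-0.6$ to $-1.6$ over this
range. After subtraction of $(\Lambda/\pi)\alpha\ln\alpha$ it stays between
$-2.7$ and $-2.4$, as it should if the logarithm has been removed.

For Ps$^-$ the large element $s_{13}$ enters Eq.~(\ref{Lam}) only through the
known combination $S$:
\begin{equation}
 \Lambda=-3(1+S)-\frac23s_{23}-\frac{16}3(\eta+0.040937)
 =-0.0849-\frac23s_{23}-\frac{16}3\eta .
\end{equation}
The three-photon rate is $4\alpha(\pi^2-9)\Gamma_0/3\pi$ in lowest order. It
has the relative correction $\frac13\alpha^2\ln\alpha$ \cite{HL}, which is
state independent by Eq.~(\ref{ope}). The complete term in $\Gamma/\Gamma_0$
is therefore $L\alpha^3\ln\alpha$, with
\begin{equation}
 L=\frac1\pi\Bigl[C_p+\frac49(\pi^2-9)+\Lambda\Bigr]
 =2.617-0.212\,s_{23}-1.698\,\eta .\label{L}
\end{equation}
The ranges allowed above for $s_{23}$ and $\eta$ give $L=2.59(5)$. The value
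assumed in \cite{PCK} was $2.5(2.5)$.

\subsection{Numerical values}

Since $M$ is large, we also keep its correction of relative order $\alpha$.
The coefficient of $\boldsymbol\sigma_a\cdot\boldsymbol\sigma_b$ for unlike
charges in Eq.~(\ref{HS}) acquires the factor
$1-(12\alpha/7\pi)(\frac89+\frac12\ln2)=1-0.674\alpha$ \cite{KK}. In the total
rate $M$ multiplies $\Gamma_{\rm even}-\Gamma_{\rm odd}/3$, which equals
$\Gamma_0(1-0.806\alpha-0.123\alpha)$. The combined factor is $1-1.60\alpha$.

Let $\Gamma_{\rm pre}$ be the preprint value of \cite{PCK}. Collecting
Eqs.~(\ref{M}), (\ref{Baa}) and (\ref{L}), we obtain
\begin{equation}
 \Gamma=\Gamma_{\rm pre}+\Gamma_0\Bigl[\frac72\alpha^2s_{13}(1-1.60\alpha)
 +\alpha^2\Bigl(B_{aa}-\frac13\Bigr)+(L-2.5)\alpha^3\ln\alpha\Bigr],
\end{equation}
that is,
\begin{equation}
 \Gamma({\rm Ps}^-)=\bigl[2.087090(12)+3.855\cdot10^{-4}s_{13}
 +2.7\cdot10^{-4}\eta\bigr]\cdot10^9\ {\rm s}^{-1}.\label{final}
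\end{equation}
We retain the error of \cite{PCK} to cover the hard two-loop constant and the
other non-logarithmic terms of order $\alpha^3$. With $s_{13}\ge3.57$ and
$\eta\ge0$,
\begin{equation}
 \Gamma({\rm Ps}^-)\ge2.088466(12)\cdot10^9\ {\rm s}^{-1}.\label{bound}
\end{equation}

This lies above the journal value of \cite{PCK} by about forty times its
stated error. That value is higher than $\Gamma_{\rm pre}$, so it may contain
part of the mixing. In Eq.~(\ref{final}) it corresponds to $s_{13}\le2.3$.
Equation~(\ref{main}) would then require $s_{23}<-1.3$, and the logarithmic
derivative in Eq.~(\ref{s23}) would have to be below $-600$.

We have not recomputed the two second-order sums of \cite{PCK} that enter $S$
and the spin-independent coefficient $B_{H1}=1.47$. Their values in
positronium are $-1$ and $\frac{15}8$. Replacing both by these values would
only raise the bound. To reach the journal value, $B_{H1}$ would have to be
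lower by about $4.5$.

The estimate $s_{13}=5.2(1.0)$ gives $M=9.7(1.9)\cdot10^{-4}$ and
\begin{equation}
 \Gamma({\rm Ps}^-)\approx2.0891(4)\cdot10^9\ {\rm s}^{-1}.
\end{equation}
The three-photon branching ratio of the preprint, $0.0026358(8)$, must be
multiplied by $1-4M/3$. It becomes approximately $0.002632(1)$.

\section{Annihilation of the bi-positronium}

Let 1 and 2 be the positrons, 3 and 4 the electrons, and (13) the annihilating
pair. Now $s_{ab}=\langle D_{13}GD_{ab}\rangle/\langle D_{13}\rangle$, and the
finite part of $s_{13}$ is defined as in Eq.~(\ref{s12}), with $U$ the sum of
all other Coulomb potentials. Charge conjugation gives $s_{14}=s_{23}$ and
$s_{12}=s_{34}$.

In the ground state the two positrons form a singlet, and so do the two
electrons. In Eq.~(\ref{BS}) the spin products are therefore replaced by $x$
for the pairs (13) and (24), by $-x$ for (14) and (23), and by $-3$ for (12)
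and (34). With $S'=s_{13}+s_{24}+2s_{14}$ we find
\begin{equation}
 B_S^{\rm even}=-S'+2s_{12}+7s_{14},\qquad
 B_S^{\rm odd}=\frac43S'+2s_{12}-\frac73s_{14}.
\end{equation}
Again $S'$ and $s_{12}$ involve only fully symmetric intermediate states. The
even and odd rates are multiplied by $1+M$ and $1-M/3$, where now
\begin{equation}
 M({\rm Ps}_2)=7\alpha^2s_{14}.
\end{equation}

The derivations of Eqs.~(\ref{op}) and (\ref{Lam}) did not depend on the
number of spectators. For Ps$_2$ they give
\begin{align}
 B_{aa}&=-\frac43{\cal E}+\frac73\eta-\frac14\langle K^2\rangle_\delta ,\\
 \Lambda&=-3(1+S')+\frac{14}3s_{12}-\frac{16}3\Bigl(\eta-{\cal E}-\frac14\Bigr),\\
 {\cal E}&=E-\Bigl\langle\frac{K^2}4+\frac{p_2^2+p_4^2}2-\frac1{r_{24}}
 \Bigr\rangle_\delta .
\end{align}
Here ${\bf K}={\bf p}_1+{\bf p}_3$, and the averages are taken at $r_{13}=0$.
The coefficient of $\alpha^3\ln\alpha$ follows from the first equality in
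Eq.~(\ref{L}). We have found no published values of these matrix elements, so
for Ps$_2$ we can give neither a bound nor a precise number.

The size of $M$ can be estimated as in Eq.~(\ref{zr}). The molecule is bound
by $I=0.016004$ \cite{PC}. Its para-para and ortho-ortho thresholds have the
weights $\frac14$ and $\frac34$ and are split by $2\Delta$. Thus
\begin{equation}
 M({\rm Ps}_2)\approx\frac{3\Delta}{4I}=27\alpha^2\approx1.5\cdot10^{-3}.
\end{equation}
This is more than five times the error assigned to the unknown $\alpha^2$
terms in \cite{PC}. It would shorten the lifetime predicted there from
$0.22455(6)$ ns to about $0.2242$ ns.

\section{Conclusion}

We have derived the spin-mixing correction to the multiphoton annihilation
rates of Ps$^-$ and Ps$_2$, the corrections due to the motion of the
annihilating pair, and the complete $\alpha^3\ln\alpha$ term. Spin mixing is
governed by the ratio of the hyperfine splitting to the binding energy. In
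Ps$^-$ it is larger than the $\alpha^2\ln\alpha$ term.

The inequality (\ref{main}) follows rigorously from the published matrix
elements. The bound (\ref{bound}) also uses the estimate $|s_{23}|\le0.1$. The
central values $2.0891(4)\cdot10^9$ s$^{-1}$ for Ps$^-$ and $0.2242$ ns for
Ps$_2$ are model estimates. One further second-order sum,
$\langle f_{12}|G|f_{13}\rangle$ in Eq.~(\ref{sab}), would fix $s_{13}$.
Equation~(\ref{final}) would then give the Ps$^-$ rate to a few parts per
million.

The measured rate of Ps$^-$, $2.0875(50)\cdot10^9$ s$^{-1}$ \cite{Ceeh},
agrees with both the old and the new predictions. A measurement ten to twenty
times more precise would distinguish between them.

\end{document}
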